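\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Net}{\mathcal{N}}

\title{Network-Calculus Stability is Undecidable\\ in FIFO Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network calculus bounds the backlogs and delays of a network in which every flow is limited by a token bucket and every server guarantees a rate after a latency. When the paths of the flows form cycles, finite bounds need not exist. It has been open whether their existence, called stability, can be decided. We prove that stability is undecidable for FIFO servers, even if all bursts and latencies equal~$1$ and no server has load above~$9/10$. We restrict the inputs of the queues to a bounded pattern and replace the queues by counters. We then build networks for which this restriction loses nothing and whose counters simulate a Turing machine. The result also holds for unit packets. It implies that every sound and terminating analysis fails to bound the delays of some stable networks.
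\end{abstract}

\noindent\emph{Key words:} FIFO networks, network calculus, stability, bounded languages, undecidability.

\section{Introduction}

{\bf Context.} Network calculus \cite{Cruz91,LBT01} is used to certify delays in real-time networks such as avionic and time-sensitive Ethernet. Each flow follows a fixed path and is limited at its source by a token bucket. Each server forwards data in First In First Out (FIFO) order and promises a minimal service. Within these limits, sources and servers may behave arbitrarily. The first question about such a network is whether it is \emph{stable}, that is, whether its backlogs are bounded over all behaviours.

\paragraph{Stability in network calculus.}
A feed-forward network is stable as soon as every server has load below~$1$, and its exact worst-case delays can be computed by mixed integer programming \cite{BS15}. With cyclic dependencies, this load condition suffices for rings of work-conserving servers \cite{TG96}. It does not suffice in general: Andrews gave unstable FIFO networks of arbitrarily small load \cite{And09}. Stability is guaranteed when all loads are below $1/(h-1)$, where $h$ is the length of the longest path \cite{CLB00}. Further sufficient conditions come from fixed-point equations \cite{Cruz91,TLM19} and from linear programs \cite{Bou18,Bou20}. The general question is discussed in \cite[Chapter~6]{LBT01}, and Bouillard states the decision problem as open \cite{Bou18,Bou20}. We are not aware of an earlier undecidability result for this model.

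\paragraph{Undecidability in other queueing models.}
Gamarnik proved stability undecidable for a class of generalized priority policies \cite{Gam02}. Gamarnik and Katz did so for deterministic networks with static priorities, finite buffers and class-dependent service times, some of them zero \cite{GK09}. Both proofs steer a single trajectory through the run of a counter machine. This is not possible here. A server treats all its flows alike, no data is dropped, and no source or server can be forced to act at a given time. Indeed, when the same networks are run with independent random arrivals and services, loads below~$1$ imply stability \cite{Bra96}. Instability is thus a worst-case phenomenon, and a reduction has to control all behaviours at once.

\paragraph{Bounded languages and counters.}
Bollig, Finkel and Suresh \cite{BFS22} study FIFO machines in which the messages entering a channel form a word of a bounded language $w_1^*\cdots w_n^*$. They replace the channel by one counter for each $w_i$, and the FIFO order by tests on these counters. This makes reachability decidable. They call a machine \emph{boundable} if some restriction of this kind preserves its reachable configurations. They also show that a channel in which a bounded pattern is rewritten indefinitely can simulate a Minsky machine.

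Our construction for networks bears some resemblance to this. We single out behaviours in which, during each round, the input of every queue consists of a bounded number of bursts and steady segments. Such a behaviour is described by the lengths of these pieces, which are real-valued counters. A network has no finite control that could impose this form. Instead, we arrange that backlog is reproduced around a loop with gain at most~$1$, and that gain~$1$ is possible only if the counters satisfy prescribed equations.

\paragraph{Contributions.}
\begin{itemize}
\item We prove that stability of FIFO networks with token-bucket flows and rate-latency service curves is undecidable (Theorem~\ref{thm:main}).
\item We construct small networks whose worst cases are attained exactly when the times of certain bursts satisfy an interval constraint, a Boolean choice, or a linear equation (Proposition~\ref{prop:modules}).
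\item We deduce undecidability for unit packets and for the finiteness of the delay of a given flow. Consequently, no refinement of the existing methods of analysis can be complete.
\end{itemize}
Some ingredients come from earlier work. Attaching two earlier instants to a departure, one for the FIFO order and one for the service guarantee, follows Bouillard and Stea \cite{BS15}. The upper bounds in Lemma~\ref{lem:peaks} are versions of the classical FIFO bounds \cite[Chapter~6]{LBT01}; we also need their cases of equality. Letting one burst obstruct many servers is a feature of instability constructions such as \cite{And09}. The use of Hooper's theorem for a stability problem follows Blondel et al.~\cite{BBKPT01}.

\paragraph{Plan.}
Section~\ref{sec:prel} defines FIFO networks and counter systems. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:variants} treats packets and delay bounds, and Section~\ref{sec:concl} lists open problems.

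\section{Preliminaries}\label{sec:prel}

We write $x^+$ for $\max(x,0)$ and $f(t-)$ for a left limit. Vectors are compared coordinatewise, and $|v|$ is the sum of the entries of $v$.

\subsection*{FIFO Networks.}

\begin{defi}
A \emph{FIFO network} consists of finitely many \emph{servers} and \emph{flows}. A server has a \emph{rate} $R>0$ and a \emph{latency} $T\ge0$. A flow $i$ has a \emph{rate} $r_i>0$, a \emph{burst} $b_i\ge 0$, and a \emph{path}, which is a non-empty sequence of distinct servers. All numbers are rational. The \emph{weight} of flow $i$ at a server of its path is $\rho_i=r_i/R$. The \emph{load} of a server is the sum of the weights of its flows.
\end{defi}

A \emph{cumulative function} is a non-decreasing, left-continuous function $\R\to\R$ that vanishes on $(-\infty,0]$. A \emph{trajectory} gives each flow $i$ a cumulative function $S_i$ at its source and one after each server of its path. For a server, let $A$ and $D$ be the vectors of the cumulative functions of its flows just before and just after it. We require, for every flow and every server,
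\begin{align}
&S_i(t)-S_i(s)\le b_i+r_i(t-s) &&\text{for all } s\le t,\label{eq:arr}\\
&D(t)\le A(t)\ \text{ and }\ |D(t)|\ge\min_{s\le t}\bigl(|A(s)|+R(t-s-T)^+\bigr)&&\text{for all } t,\label{eq:serv}\\
&A(s)\le D(t)\ \text{ or }\ A(s)\ge D(t)&&\text{for all } s,t.\label{eq:fifo}
\end{align}
These are the token-bucket arrival curve, the rate-latency service curve, and the FIFO order. The minimum in \eqref{eq:serv} is attained because $|A|$ is lower semicontinuous. The \emph{backlog} of the server at time $t$ is $|A(t)|-|D(t)|$. The network is \emph{stable} if some constant bounds all backlogs in all trajectories.

\begin{rem}\label{rem:model}
Condition \eqref{eq:serv} is the usual (min-plus) service curve, not the strict one, and it places no upper limit on the speed of a server. Stability is phrased in \cite{Bou20} in terms of backlogged periods. Under \eqref{eq:serv}, a server with positive latency may stay backlogged forever while holding little data, so we bound backlogs, as in \cite{LBT01}.
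\end{rem}

\begin{exa}\label{ex:hold}
Take a server of rate $1$ with two flows $f$ and $g$, and suppose that $f$ delivers $h$ units at once at time $z$. By \eqref{eq:serv} with $s=z$, the server may forward this burst immediately and then pause until $z+h$. If it empties its queue at that moment, $g$ leaves with a burst of up to about $r_gh$.

Think of data as letters, and suppose that outside the burst the flows interleave as a periodic word $ww\cdots$. Up to boundary effects, the input of the queue then lies in the bounded language $w^*f^*w^*$. During the pause, the queue is described by a single counter, the time elapsed since $z$.
\end{exa}

\subsection*{Counter Systems.}

\begin{defi}
A \emph{counter system} $\CS$ has finitely many \emph{real} counters, ranging over $[0,1]$, and \emph{Boolean} counters, ranging over $\{0,1\}$. Its \emph{operands} are the constants $0$ and $1$ and the symbols $x$ and $x^-$ for each counter $x$. It has finitely many equations $\alpha+3\zeta=4\beta$, where $\alpha,\beta,\zeta$ are operands. A \emph{run} gives each counter a value $x(n)$ for every $n\in\Z$, such that all equations hold at every $n$ when $x$ is read as $x(n)$ and $x^-$ as $x(n-1)$.
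\end{defi}

By compactness, $\CS$ has a run as soon as its equations can be satisfied on arbitrarily long intervals of $\Z$. The next theorem uses a standard encoding; see \cite{BBKPT01}.

\begin{thm}\label{thm:counters}
It is undecidable whether a given counter system has a run.
\end{thm}

\begin{proof}
Hooper \cite{Hoo66} proved that it is undecidable whether a deterministic Turing machine has a configuration, with arbitrary symbols on the whole tape, from which it runs forever. Let the tape alphabet be $\{0,\dots,k-1\}$. Encode a half-tape $d_1d_2\cdots$ by $\sum_i 2d_i(2k)^{-i}$. Encode a configuration by $(c,l,r)\in[0,1]^3$, where $c$ is a rational code for the state and the scanned symbol, and $l,r$ encode the two half-tapes. A move to the right that writes $d$ and arrives on $e$ fixes $c$ and $c'$ and satisfies
\[
2k\,l'=2d+l,\qquad 2k\,r=2e+r'.
\]
The other moves are similar. We obtain a finite union $\Pi$ of rational polytopes in $[0,1]^6$.

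For any $r\in[0,1]$, at most one symbol $e$ satisfies $2kr-2e\in[0,1]$. Extract symbols repeatedly in this way, continuing with zeros if the extraction fails. This turns every point of $[0,1]$ into a half-tape and every element of $\Pi$ into a step of the machine. So the machine can run forever iff the relation $\Pi$ has an infinite chain. By compactness, this holds iff it has a chain indexed by $\Z$.

Take real counters $c,l,r$, and a Boolean counter $z_p$ for each polytope $p$, with $\sum_p z_p=1$. Each inequality of $p$ has the form $f\le0$, with $f$ affine in $(c^-,l^-,r^-,c,l,r)$. Replace it by $f+2K\sigma=K(1-z_p)$, where $\sigma$ is a new real counter and $K>0$ bounds $|f|$ on the cube. This equation can be solved for $\sigma$ iff $z_p=0$ or $f\le0$.

After clearing denominators and padding with zeros, each equation states that two sums of $2^m$ operands are equal. With new real counters $g,h,y$, the equations
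\[
0+3h=4g,\qquad \beta+3\cdot0=4g,\qquad \alpha+3h=4y
\]
express $y=(\alpha+\beta)/4$. A binary tree of these computes $4^{-m}$ times each sum, and $y+3y=4y'$ equates the two results.
\end{proof}

\section{The Stability Problem}\label{sec:main}

\begin{defi}
The \emph{stability problem} asks whether a given FIFO network is stable.
\end{defi}

\begin{thm}\label{thm:main}
The stability problem is undecidable. This holds even for networks in which all bursts and latencies equal $1$ and all loads are at most $9/10$.
\end{thm}

We prove the theorem by constructing, from a counter system $\CS$, a network $\Net_\CS$ that is unstable iff $\CS$ has a run. From now on, all bursts and latencies equal $1$ and all loads are below $1$. We first prepare two tools. \emph{Schedules} describe behaviours that follow a bounded pattern, and serve to prove instability. \emph{Peaks} describe the extremal moments of arbitrary trajectories, and serve to prove stability.

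\subsection*{Schedules.}

A schedule specifies, for every server $j$, the arrival time $u_j(t)$ of the data that leaves $j$ at time $t$. It makes no use of bursts and latencies.

\begin{defi}\label{def:schedule}
Let each server $j$ have a non-decreasing, right-continuous function $u_j:\R\to\R$ with $u_j(t)\le t$, its \emph{signal}. The \emph{stamp} of a flow is the identity at its source, and $u_{j_1}\circ\dots\circ u_{j_m}$ after it has crossed $j_1,\dots,j_m$. The signals form a \emph{schedule} if there is a constant $K\ge1$ with the following property. Let $\varphi_i$ be the stamps of the flows entering a server $j$. Whenever $u_j(t)<t$, there is $s\le u_j(t)$ such that $\varphi_i(s-)\ge t-K$ for all $i$, and
\begin{equation}\label{eq:sched}
\sum_i\rho_i\bigl(\varphi_i(u_j(t))-\varphi_i(s-)\bigr)\ge t-s.
\end{equation}
\end{defi}

Suppose that the entering stamps jump at time $p$, and let $J=\sum_i\rho_i(\varphi_i(p)-\varphi_i(p-))$. For $q\le p+J$, the choice $u_j(t)=p$ on $[p,q)$ satisfies \eqref{eq:sched} with $s=p$. We then say that $j$ \emph{holds} on $[p,q)$. This is the pause of Example~\ref{ex:hold}. When we describe a schedule, $u_j(t)=t$ at all times not mentioned. In all our schedules, both $t-u_j(t)$ and $t-s$ are bounded, so the constant $K$ exists.

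A signal is \emph{clean}, of \emph{height} $a$ and with \emph{pulses} $(z_n)_{n\in\Z}$, if $z_{n+1}-z_n\ge10$, and the signal equals $z_n-a$ on each $[z_n-a,z_n)$ and is the identity elsewhere. It thus jumps by $a$ at each pulse.

The next lemma stretches a schedule more and more as time passes. The latencies pay for the resulting error.

\begin{lem}\label{lem:stretch}
Suppose that the rate of every server is at least twice its number of flows. Suppose that in some schedule a server $C$, at which some flow starts, has a clean signal of height $1$. Then there is a trajectory with integer-valued cumulative functions in which the backlog of $C$ is unbounded.
\end{lem}

\begin{proof}
Let $\varepsilon=1/(4K^2)$ and $\psi(t)=\varepsilon(t^+)^2$. At a point where a flow of rate $r$ has stamp $\varphi$, define its cumulative function at time $\psi(t)$ to be $\lfloor r\psi(\varphi(t))\rfloor$, and to be $0$ at negative times. We make these functions left-continuous at the end.

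The sources are $\lfloor r\tau^+\rfloor$, as functions of the time $\tau$, so \eqref{eq:arr} holds. At server $j$ we have $D(\psi(t))=A(\psi(u_j(t)))$. This gives $D\le A$ and \eqref{eq:fifo}. The service guarantee at time $\psi(t)$ is immediate if $u_j(t)=t$. It is also immediate if $t\le K$, since then $\psi(t)\le1$. Otherwise take $s$ as in Definition~\ref{def:schedule}. All times in \eqref{eq:sched} lie in $[t-K,t]$, where $\psi$ has slope between $2\varepsilon(t-K)$ and $2\varepsilon t$. Hence
\[
\sum_i\rho_i\bigl(\psi(\varphi_i(u_j(t)))-\psi(\varphi_i(s-))\bigr)\ge2\varepsilon(t-K)(t-s)\ge\psi(t)-\psi(s)-\tfrac12 .
\]
Rounding loses less than one unit per flow, so at most $R/2$ in total. Therefore
\[
|D(\psi(t))|\ge|A(\psi(s)-)|+R\,(\psi(t)-\psi(s)-1)^+ .
\]
Now replace every cumulative function by its left limit. This preserves \eqref{eq:arr}, \eqref{eq:fifo} and $D\le A$. The service guarantee follows from the last inequality, because the minimum in \eqref{eq:serv} is continuous in $t$.

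Just before time $\psi(z_n)$, a flow of rate $r$ starting at $C$ has backlog at least $r(\psi(z_n)-\psi(z_n-1))-1$ there. This tends to infinity with $n$.
\end{proof}

\subsection*{Lags and Peaks.}

Now fix an arbitrary trajectory. For a server $j$, let
\[
u_j(t)=\max\{x\le t\mid A(x)\le D(t)\},\qquad \varphi_j(t)=\min\{t,\,u_j(t)+1\}.
\]
The maximum exists by left-continuity. By \eqref{eq:fifo} and $D\le A$, we have $A(u_j(t))\le D(t)\le A(\varphi_j(t))$. In a trajectory, we call $\varphi_j$ the \emph{signal} of $j$.

Consider a flow with source $S$, and a point of its path where its cumulative function is $B$. Its \emph{stamp} $\varphi$ at this point is the identity if the point is the source. It is the signal of the first server if the point is just after that server. At any later point, it is $\min\{t,x(t)+1\}$, where $x(t)=\max\{x\le t\mid S(x)\le B(t)\}$. In each case $\varphi$ is non-decreasing, $\varphi(t)\le t$, and
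\begin{equation}\label{eq:stamp}
S(\varphi(t)-1)\le B(t)\le S(\varphi(t)).
\end{equation}
All flows that start at the same server leave it with the same stamp. We say that they \emph{read} its signal.

The \emph{lag} of a stamp or signal is $\delta(t)=t-\varphi(t)\ge0$. Since $\varphi$ is non-decreasing,
\begin{equation}\label{eq:slope}
\delta(t)\le\delta(s)+(t-s)\qquad\text{for } s\le t.
\end{equation}

\begin{lem}\label{lem:ineq}
There is a constant $c$, depending only on the network, with the following property. Let $j$ be a server of load $1-\lambda$, and let $\delta_i$ be the lags of the flows entering it. Let $t$ be a time, $u=u_j(t)$ and $v=\varphi_j(t)$. Then there is $s\le u$ such that
\begin{equation}\label{eq:gate}
\delta_j(t)=t-v\le\sum_i\rho_i\bigl(\delta_i(s)-\delta_i(v)\bigr)-\lambda(v-s)+c.
\end{equation}
Moreover, if a flow $o$ does not start at $j$, then its lag $\delta'$ after $j$ satisfies
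\begin{align}
\delta'(t)&\le\delta_o(u)+(t-v)+1,\label{eq:thr1}\\
(1-\rho_o)(t-v)+\rho_o\delta'(t)&\le\rho_o\delta_o(s)+\sum_{i\ne o}\rho_i\bigl(\delta_i(s)-\delta_i(v)\bigr)-\lambda(v-s)+c.\label{eq:thr2}
\end{align}
\end{lem}

\begin{proof}
Let $s$ attain the minimum in \eqref{eq:serv}. Then $|A(s)|\le|D(t)|$, so $A(s)\le D(t)$ by \eqref{eq:fifo}, and $s\le u$. We have
\[
R(t-s-1)\le\sum_i\bigl(D_i(t)-A_i(s)\bigr).
\]
By $D(t)\le A(v)$, \eqref{eq:stamp} and \eqref{eq:arr}, the $i$-th term is at most $r_i(\varphi_i(v)-\varphi_i(s))+r_i+1$. Dividing by $R$ and substituting $\varphi_i(v)-\varphi_i(s)=v-s+\delta_i(s)-\delta_i(v)$ gives \eqref{eq:gate}.

Let $\varphi'$ be the stamp of $o$ after $j$. Since $S_o(\varphi_o(u)-1)\le A_o(u)\le D_o(t)$, we have $\varphi'(t)\ge\varphi_o(u)$. Together with $v\le u+1$, this gives \eqref{eq:thr1}. It also gives $\varphi'(t)\ge\varphi_o(s)$, so the term of $o$ is at most $r_o(\varphi'(t)-\varphi_o(s))+r_o+1$. Using this bound for $o$ and the previous one for the other flows gives \eqref{eq:thr2}.
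\end{proof}

We apply these inequalities when the lags are so large that $c$ is negligible. A \emph{scaling} is a sequence of trajectories, indexed by $k$, together with horizons $t_k$ and units $M_k\to\infty$. In the $k$-th trajectory we consider only times up to $t_k$, and we measure time in multiples of $M_k$. Times and lags are then sequences in $k$, and the additive constants of Lemma~\ref{lem:ineq} become $o(1)$, uniformly in $t$. We write $x\lesssim y$ for $x\le y+o(1)$, and $x\approx y$ if $x-y=o(1)$.

In a scaling, a stamp or signal has \emph{height} $a$ if $\sup_t\delta(t)\lesssim a$. Once a height $a$ has been assigned to it, we say that it \emph{peaks} at $t$ if $\delta(t')\approx a$ for some $t'\approx t$.

\begin{lem}\label{lem:peaks}
In a scaling, let the flows entering a server $j$ have heights $a_i$, with $a_i=0$ for those that start at $j$. Let $a=\sum_i\rho_ia_i$.
\begin{enumerate}
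\item The signal of $j$ has height $a$. If it peaks at $t$, then every flow with $a_i>0$ peaks before $j$ at $t-a$. If it also peaks at $t'$, and $|t-t'|$ is bounded by a constant smaller than $\max_i a_i$, then $t\approx t'$.
\item Let $a_o>0$ and $a'=a-\rho_oa_o$. After $j$, the flow $o$ has height $a_o+a'$. If it peaks there at $t$, then it peaks before $j$ at $t-a'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The height follows from \eqref{eq:gate}. At a peak, every term of \eqref{eq:gate} is extremal. So $s\approx v\approx t-a$, $\delta_i(s)\approx a_i$ and $\delta_i(v)\approx0$ for all $i$. Let $s',v'$ belong to a second peak at $t'\ge t$. If $v\le s'$, then \eqref{eq:slope} gives $a_i\lesssim s'-v\approx t'-t$ for all $i$, which is excluded for large $k$. Hence $s'<v$, and $t'\approx t$.

(2) Add $(1-\rho_o)$ times \eqref{eq:thr1} to \eqref{eq:thr2}. This gives
\[
\delta'(t)\lesssim\rho_o\delta_o(s)+(1-\rho_o)\delta_o(u)+\sum_{i\neq o}\rho_i\delta_i(s)\lesssim a_o+a'.
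\]
At a peak, $\delta_o(u)\approx a_o$ and \eqref{eq:thr1} is tight. Hence $u\approx v\approx t-a'$.
\end{proof}

\subsection*{Components.}

A \emph{component} is a part of a network that reads some \emph{input} signals and has one \emph{output} server. A height is assigned to each input and to the output. We describe a component by relations between input times $x_1,\dots,x_m$ and an output time $t$.

\begin{defi}
A component \emph{enforces} a relation if the following holds in every scaling in which its inputs have their heights. The output has its height, and whenever it peaks at $t$, the inputs peak at times $x_1,\dots,x_m$ that satisfy the relation with $t$, up to $o(1)$.

It \emph{realizes} a relation if the following holds. Let the inputs be clean, of their heights, with pulses $x_{1,n},\dots,x_{m,n}$. Let $t_n$ be related to these times for every $n$, with $t_{n+1}-t_n\ge10$. Then the servers of the component can be scheduled so that the output is clean, of its height, with pulses $t_n$.
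\end{defi}

In the next three lemmas, the activity belonging to one value of $n$, including that of the inputs, lasts less than five time units. Different values of $n$ therefore do not interfere, and we describe a schedule for one of them.

The first component amplifies both the height of a signal and the amount of traffic that can read it.

\begin{lem}\label{lem:stage}
Let $a,a'\in(0,1]$ be rational, with $a'\le4a/3$. There is a component, called a \emph{stage}, with input height $a$ and output height $a'$, that enforces and realizes $t=x+11a'/5$. It reads its input through one flow of rate $1$, and its output can be read by any prescribed finite set of flows. Its loads are at most $9/10$. If its output peaks at $t$ and $t'$ with $|t-t'|\le a'$, then $t\approx t'$.
\end{lem}

\begin{proof}
Let $w=2a'/(3a)\le8/9$. The flow $e$ that reads the input crosses servers $P_1,Q_1,\dots,\allowbreak P_N,Q_N$, each of rate $1/w$. For each $m\le N$, there are a server $U_m$ of rate $1/100$, a flow $q_m$ of rate $1/125$ with path $(Q_m,U_m)$, and a flow $p_m$ of rate $1/1000$ with path $(P_m,U_m,Z)$. The weights of $q_m$ and $p_m$ at $U_m$ are $4/5$ and $1/10$. The output is $Z$, whose rate is chosen so that the $p_m$ have total weight $5/6$. We take $N$ so large that the flows reading $Z$ have total weight at most $1/15$ there. All loads are then at most $9/10$.

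\emph{Enforcement.} By Lemma~\ref{lem:peaks}(2), $e$ has height $a$ along its whole path, and a peak of $e$ anywhere yields a peak of the input at the same time. By part~(1), the signals of $P_m$ and $Q_m$ have height $wa=2a'/3$. After $U_m$, the flow $p_m$ has height $2a'/3+8a'/15=6a'/5$. So $Z$ has height $a'$. A peak of $Z$ at $t$ yields a peak of $p_1$ before $Z$ at $t-a'$, then a peak of $P_1$ earlier by $8a'/15$, and then a peak of $e$ earlier by $2a'/3$. These three amounts add up to $11a'/5$. The last claim of the lemma follows from Lemma~\ref{lem:peaks}(1), since $a'<6a'/5$.

\emph{Realization.} Let $x$ be an input pulse, $z_1=x+2a'/3$ and $z_2=x+6a'/5$. Every $P_m$ and $Q_m$ holds on $[x,z_1)$. This is allowed: their signals are the identity just before and at time $x$, so the stamp of $e$ jumps by $a$ at $x$ at each of them. On $[z_1,z_2)$, the server $P_m$ drains gradually, with
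\[
u_{P_m}(t)=\min\{t,\ x+(t-z_1)/\rho\},
\]
where $\rho$ is the weight of $p_m$ at $P_m$. This satisfies \eqref{eq:sched} with $s=x$. The stamp of $q_m$ jumps by $2a'/3$ at $z_1$, so $U_m$ may hold on $[z_1,z_2)$. The stamp $u_{P_m}\circ u_{U_m}$ of $p_m$ then equals $x$ on $[x,z_2)$, and jumps by $6a'/5$ at $z_2$. Finally, $Z$ holds on $[z_2,z_2+a')$.
\end{proof}

The other components are listed in Table~\ref{tab:gadgets}. Their inputs have height $1$. An entry $X\,(w)$ in the row of a server $G$ stands for a flow with path $(X,G)$ and weight $w$ at $G$. The output $O$ is read by one flow of rate $1$. The rates are determined backwards from $O$. We choose the rate of a server so that the flows starting there supply the missing part of its load, and the weights then fix the rates of the flows ending there.

\begin{table}[t]
\caption{The three gadgets. Here $0<\kappa\le1/2$ and $\gamma\in\{0,\kappa/12\}$. If $\gamma=0$, the input $Y$ is omitted.}\label{tab:gadgets}
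\centering\medskip
\begin{tabular}{lclc}
\toprule
Gadget & Server & Signals read (weights) & Load\\
\midrule
Join & $O$ & $I_1,\dots,I_m$\ \ ($1/(2m)$ each) & $7/8$\\
\midrule
Split & $X$ & $I\,(\kappa)$ & $5/6$\\
 & $G$ & $X\,(1/2)$ & $3/4$\\
 & $H$ & $G\,(1/3)$,\ \ $Y\,(\gamma)$ & $1/2$\\
 & $O$ & $X\,(1/4)$,\ \ $H\,(1/2)$ & $7/8$\\
\midrule
Choice & $X$ & $I\,(\kappa)$ & $5/6$\\
 & $F$ & $X\,(1/4)$ & $1/3$\\
 & $G$ & $X\,(1/2)$ & $3/4$\\
 & $O$ & $F\,(1/2)$,\ \ $G\,(3/10)$ & $7/8$\\
\bottomrule
\end{tabular}
\end{table}

The join has output height $1/2$. By Lemma~\ref{lem:peaks} and a single hold, it enforces and realizes the relation ``$t=x_i+1/2$ for all $i$''.

In the split gadget, $X$ releases its queue in two parts. The weights are chosen so that the size $\theta$ of the first part affects the time of the output but not its height.

\begin{lem}\label{lem:split}
The split gadget has output height $h=(\kappa+3\gamma)/4$. Consider the following relation between the time $x_0$ of $I$, the time $y$ of $Y$, and the output time $t_O$:
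\[
y=x_0+\kappa+\theta/2,\qquad t_O=y+\theta/6+\gamma+h\qquad\text{for some }\theta.
\]
The gadget enforces it with $\theta\in[0,\kappa]$ and realizes it with $\theta\in[6\gamma,\kappa]$. (If $\gamma=0$, then $y$ is only an auxiliary time.)
\end{lem}

\begin{proof}
\emph{Enforcement.} The signals $X$ and $G$ have heights $\kappa$ and $\kappa/2$. Let $t$ be any time. Apply \eqref{eq:gate} to $H$ at $t$, and call the two instants $y\le v_H$. Apply it to $G$ at $y$, and call the two instants $x\le v_G$. Together with \eqref{eq:slope}, we obtain
\begin{align*}
\delta_H(t)&\lesssim\tfrac13\delta_G(y)+\gamma\delta_Y(y)-\tfrac12(v_H-y),\\
\delta_G(y)&\lesssim\tfrac12\bigl(\delta_X(x)-\delta_X(v_G)\bigr)-\tfrac14(v_G-x),\\
\delta_X(t)&\le\delta_X(v_G)+\delta_G(y)+(v_H-y)+\delta_H(t).
\end{align*}
Adding these with coefficients $3,2,1$ gives
\begin{equation}\label{eq:split}
\delta_X(t)+2\delta_H(t)\lesssim\delta_X(x)+3\gamma\delta_Y(y)-\tfrac12(v_H-y)-\tfrac12(v_G-x)\lesssim4h.
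\end{equation}
By \eqref{eq:gate} for $O$, the output has height $h$, and a peak at $t_O$ makes \eqref{eq:split} tight at some $t\approx t_O-h$. Then $v_H\approx y$ and $v_G\approx x$, the signal $X$ peaks at $x$, and $Y$ peaks at $y$ if $\gamma>0$. Hence $I$ peaks at $x_0=x-\kappa$. Put $\theta=2\delta_G(y)\lesssim\kappa$. Then $y-x\approx\theta/2$. The first of the three inequalities is tight, so $t-y\approx\theta/6+\gamma$.

\emph{Realization.} Let $x=x_0+\kappa$ and $t=y+\theta/6+\gamma=x+2\theta/3+\gamma$. The server $X$ holds on $[x_0,x)$, and has $u_X=x_0+\theta$ on $[x,t)$. On this second interval, the left side of \eqref{eq:sched} with $s=x_0$ is $\kappa+5\theta/6$. This is at least $t-x_0$, because $\theta\ge6\gamma$.

The signal of $X$ jumps by $\theta$ at $x$, so $G$ may hold on $[x,y)$. At $y$, the signal of $G$ jumps by $\theta/2$ and $Y$ has a pulse, so $H$ may hold on $[y,t)$. At $t$, the signal of $X$ jumps by $\kappa-\theta/3+\gamma$ and that of $H$ by $\theta/6+\gamma$. The weighted sum of these jumps at $O$ is $h$, so $O$ may hold on $[t,t+h)$. (If $\theta=\gamma=0$, then $x=y=t$ and the intervals in between are empty.)
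\end{proof}

In the choice gadget, the servers $F$ and $G$ either profit from the same burst of $X$ or from two successive ones. Both options give the same height, and every compromise gives less.

\begin{lem}\label{lem:choice}
The choice gadget has output height $\kappa/5$. It enforces and realizes the relation $t_O-x_0-6\kappa/5\in\{\kappa/4,\kappa/2\}$ between the input time $x_0$ and the output time $t_O$.
\end{lem}

\begin{proof}
\emph{Enforcement.} The signals $X,F,G$ have heights $\kappa,\kappa/4,\kappa/2$. Let $t$ be any time, $f=\delta_F(t)$ and $g=\delta_G(t)$, so that $v_F=t-f$ and $v_G=t-g$. By \eqref{eq:gate}, there is $s_F\le v_F$ with
\[
f\lesssim\tfrac14\delta_X(s_F)-\tfrac23(v_F-s_F),\qquad\text{and}\qquad 2g\lesssim\kappa-\delta_X(v_G).
\]
We show that $5f+3g\lesssim2\kappa$.

\emph{Case (1): $s_F\le v_G$.} Then $v_F-s_F\ge g-f$, so $f+2g\lesssim3\kappa/4$. Hence
$5f+3g=\frac72f+\frac32(f+2g)\lesssim2\kappa$, and equality requires $f\approx\kappa/4$.

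\emph{Case (2): $s_F>v_G$.} By \eqref{eq:slope}, $4f\lesssim\delta_X(s_F)\le\delta_X(v_G)+g-f\lesssim\kappa-g-f$. Hence
$5f+3g=(5f+g)+2g\lesssim2\kappa$, and equality requires $g\approx\kappa/2$.

By \eqref{eq:gate} for $O$, the output has height $\kappa/5$, and a peak at $t_O$ gives equality at some $t\approx t_O-\kappa/5$. So $F$ or $G$ peaks at $t$, depending on the case that applies for the given $k$. By Lemma~\ref{lem:peaks}, $X$ peaks at $t-\kappa/4$ or at $t-\kappa/2$, and $I$ peaks $\kappa$ earlier.

\emph{Realization.} Let $x=x_0+\kappa$. The server $X$ holds on $[x_0,x)$. For the first option, $F$ and $G$ both hold on $[x,t)$ with $t=x+\kappa/4$. For the second option, let $t=x+\kappa/2$, and let $u_X=x$ on $[x,x+2\kappa/5)$. This satisfies \eqref{eq:sched} with $s=x_0$, since the left side is $11\kappa/6>7\kappa/5$. Now $G$ holds on $[x,t)$, and $F$ uses the second jump of $X$ to hold on $[x+2\kappa/5,t)$. The jumps of $(F,G)$ at $t$ are $(\kappa/4,\kappa/4)$ for the first option and $(\kappa/10,\kappa/2)$ for the second. In both cases $O$ may hold on $[t,t+\kappa/5)$.
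\end{proof}

We now bring all components into a common form. Put $\omega=1/16$.

\begin{prop}\label{prop:modules}
For every sufficiently large rational $\ell$, called the \emph{offset}, one can compute the following components, called \emph{modules}.
\begin{itemize}
\item A \emph{delay} enforces and realizes $t=x+\ell$.
\item A \emph{join} enforces and realizes $t=x_1+\ell=\dots=x_m+\ell$.
\item A \emph{slider} enforces and realizes $t-x-\ell\in[0,\omega]$.
\item A \emph{switch} enforces and realizes $t-x-\ell\in\{0,\omega\}$.
\item A \emph{lever} enforces $t=y+(y-x)/3+\ell$ together with $|y-x|\le1/4$. It realizes this relation for $|y-x|\le\omega$.
\end{itemize}
All inputs and outputs have height $1$, and all loads are at most $9/10$. The output can be read by any prescribed finite set of flows, and the rates of the flows that read the inputs do not depend on this set. If the output peaks at $t$ and $t'$ with $|t-t'|\le1$, then $t\approx t'$.
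\end{prop}

\begin{proof}
A chain of stages raises any height $a\le1$ to $1$, by a factor of at most $4/3$ at each step. We may append further stages with heights in $[3/4,1]$, the last one being $1$. The sum of the appended heights can be any rational number from $13/4$ on. So the chain can shift times by any sufficiently large rational amount. With $a=1$, this gives the delay. Each of the other modules is a gadget followed by such a chain, and the last two claims come from its last stage.

For the join, take the join gadget. For the switch, take the choice gadget with $\kappa=4\omega$. For the slider, take the split gadget with $\gamma=0$ and $\kappa=3\omega/2$; then $t_O-x_0$ is a constant plus $2\theta/3\in[0,\omega]$.

For the lever, take the split gadget with $\kappa=1/2$ and $\gamma=1/24$. Then $t_O$ is a constant plus $y+(y-x_0)/3$. The gadget enforces $y-x_0\in[1/2,3/4]$ and realizes the range $[5/8,3/4]$. Put a delay before each input, the one before $Y$ being longer by $11/16$. The two ranges become $[-3/16,1/16]$ and $[-1/16,1/16]$.
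\end{proof}

\subsection*{Reduction of Counter Systems to Networks.}

Let $\CS$ be a counter system. Choose $\ell\ge2$ such that the modules needed below exist for all offsets from $\ell-\omega$ on, and put $L=6\ell$. The network $\Net_\CS$ has a distinguished server $C$, the \emph{clock}. A value $x\in[0,1]$ will be represented by a time shift of $\omega x$ relative to the clock. Modules have offset $\ell$ unless stated otherwise.
\begin{enumerate}
\item For each real counter $x$, a slider reads $C$. For each Boolean counter $x$, a switch reads $C$. We call its output $V_x$. The signals $V_0$ and $V_1$ are delays of $C$, with offsets $\ell$ and $\ell+\omega$.
\item For each counter or constant $\alpha$, the signal $W_\alpha$ is a delay of $V_\alpha$. For each counter $x$, the signal $W_{x^-}$ is a delay of $V_x$ with offset $\ell+L$.
\item For each equation $\alpha+3\zeta=4\beta$, a lever reads $W_\alpha$ as its input $x$ and $W_\beta$ as its input $y$. A join reads this lever and a delay of $W_\zeta$. A slider with offset $\ell-\omega$ reads the join.
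\item A final join reads all sliders of step 3 and a delay of $C$ with offset $5\ell$. Its output is $C$.
\end{enumerate}
By Proposition~\ref{prop:modules}, we can first fix the rates of the flows between modules and then size the last stage of each module. So the cycle through $C$ causes no circularity in the choice of rates. Finally, we multiply all rates by a common integer, so that the rate of each server is at least twice its number of flows. This changes no weight.

\subsection*{Relation between Network and Counter System.}

We first turn runs into trajectories.

\begin{prop}\label{prop:forth}
If $\CS$ has a run, then $\Net_\CS$ is unstable.
\end{prop}

\begin{proof}
Let $\alpha(n)$ be the value of the operand $\alpha$ at step $n$ of the run. We prescribe clean signals of height $1$ for all module outputs. The clock has pulses $nL$. The signals $V_\alpha$ have pulses $nL+\ell+\omega\alpha(n)$, and the signals $W_\alpha$ have pulses $nL+2\ell+\omega\alpha(n)$. For an equation $\alpha+3\zeta=4\beta$, we have
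\[
\beta(n)+\tfrac13\bigl(\beta(n)-\alpha(n)\bigr)=\zeta(n).
\]
So its lever and the delay of $W_\zeta$ can both have pulses $nL+3\ell+\omega\zeta(n)$. Its join has pulses $nL+4\ell+\omega\zeta(n)$. Its slider has pulses $nL+5\ell$, and so does the long delay of $C$. The final join then has pulses $nL+6\ell=(n+1)L$, as prescribed for $C$.

Consecutive pulses of a signal are at least $L-\omega\ge10$ apart, and every module realizes the times assigned to it. We obtain a schedule of the whole network, and Lemma~\ref{lem:stretch} applies.
\end{proof}

For the converse, we show that every sufficiently large backlog is preceded by a long piece of a run.

\begin{prop}\label{prop:back}
If $\CS$ has no run, then all lags and backlogs of $\Net_\CS$ are bounded, uniformly over all trajectories.
\end{prop}

\begin{proof}
Delete the initial $C$ from the paths that start at $C$. The servers can then be ordered so that every path is increasing. By Lemma~\ref{lem:ineq} and induction along this order, a bound on $\delta_C$ gives a bound on all lags. The backlog of a server $j$ is at most $|A(t)|-|A(u_j(t))|$, which is then bounded by \eqref{eq:stamp} and \eqref{eq:arr}. So we suppose that $\delta_C$ is unbounded and construct a run.

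Choose trajectories and times $t_k'$ such that $M_k=\sup_{t\le t'_k}\delta_C(t)$ tends to infinity. Each $M_k$ is finite, because $\delta_C(t)\le t^+$. Choose $t_k\le t_k'$ with $\delta_C(t_k)\ge M_k-1$. In this scaling, $C$ has height $1$ and peaks at the horizon, which we call $z_0$. By induction along the modules, every module output has height $1$. Put $z_n=z_0+nL$. Through the final join and the long delay, a peak of $C$ at $z_{n+1}$ yields a peak of $C$ at $z_n$. So $C$ peaks at $z_n$ for every fixed $n\le0$.

Fix $n<0$ and an equation $\alpha+3\zeta=4\beta$. Since $C$ peaks at $z_{n+1}$, the slider of this equation peaks at $z_n+5\ell$. Following its join, lever and delay backwards, we find that $W_\alpha,W_\beta,W_\zeta$ peak at times $z_n+2\ell+e_\alpha$, $z_n+2\ell+e_\beta$, $z_n+2\ell+e_\zeta$ with
\begin{equation}\label{eq:approx}
0\lesssim e_\zeta\lesssim\omega,\qquad|e_\beta-e_\alpha|\lesssim\tfrac14,\qquad e_\alpha+3e_\zeta\approx4e_\beta.
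\end{equation}
In particular, all three numbers have absolute value below $1/2$ for large $k$.

Let $e$ be one of them. If its operand is a counter $x$, then $V_x$ peaks at $z_n+\ell+e$. So $C$ peaks at $z_n+e-\omega\xi$ for some $\xi$ in the range of $x$. This peak is within distance $1$ of the peak at $z_n$, so the two coincide and $e\approx\omega\xi$. If the operand is $x^-$, the same argument applies with $z_{n-1}$ in place of $z_n$. If it is a constant $\xi\in\{0,1\}$, we likewise get $e\approx\omega\xi$.

The same counter may be reached several times with the same index $n$, from different equations or once as $x$ and once as $x^-$. All peaks of $V_x$ found in this way lie within $\omega+o(1)$ of $z_n+\ell$, so they coincide. We may therefore define $x(n)$ to be any of the corresponding values $\xi$, and to be $0$ if there is none. By \eqref{eq:approx}, these values satisfy the equations of $\CS$ up to $o(1)$ on any fixed finite interval of negative integers. Passing to a subsequence in $k$ along which they converge, we obtain an exact solution on that interval. The interval is arbitrary, so $\CS$ has a run.
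\end{proof}

Propositions~\ref{prop:forth} and~\ref{prop:back} together give the following.

\begin{cor}\label{cor:equiv}
The network $\Net_\CS$ is unstable iff $\CS$ has a run.
\end{cor}

The network $\Net_\CS$ is computable from $\CS$, has unit bursts and latencies, and has loads at most $9/10$. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:counters}.

\section{Packets and Delay Bounds}\label{sec:variants}

Several related questions can be settled with the same networks.

\begin{defi}
A \emph{packet trajectory} is a trajectory whose cumulative functions are integer-valued. A network is \emph{packet-stable} if its backlogs are uniformly bounded over packet trajectories. The \emph{worst-case delay} of a flow is the supremum of $\inf\{d\ge0\mid B(t+d)\ge S(t)\}$ over all trajectories and times $t$. Here $S$ and $B$ are its cumulative functions at the source and at the end of its path.
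\end{defi}

\begin{cor}\label{cor:variants}
Each of the following properties is undecidable, under the restrictions of Theorem~\ref{thm:main}:
\begin{enumerate}
\item the network is packet-stable;
\item in each single trajectory, the backlogs are bounded;
\item a given flow has finite worst-case delay.
\end{enumerate}
\end{cor}

\begin{proof}
Consider $\Net_\CS$ and, for (3), a flow starting at $C$. If $\CS$ has no run, Proposition~\ref{prop:back} gives (1) and (2). It also gives (3), because $D(t)\ge A(t-\delta_j(t)-1)$ at every server $j$ and the lags are bounded.

If $\CS$ has a run, Lemma~\ref{lem:stretch} provides a single packet trajectory with unbounded backlog, so (1) and (2) fail. In this trajectory the given flow, of rate $r$, emits a packet within $1/r$ after time $\psi(z_n-1)$. For large $n$, this packet stays at $C$ until $\psi(z_n)$. So (3) fails as well.
\end{proof}

An \emph{analysis} is an algorithm that, given a network and a flow, always terminates and returns a rational number or $\infty$. It is \emph{sound} if the result is never smaller than the worst-case delay of the flow. The fixed-point and linear-programming methods cited in the introduction are designed to give bounds of this kind.

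\begin{cor}
Every sound analysis returns $\infty$ on infinitely many stable networks, for flows whose worst-case delay is finite.
\end{cor}

\begin{proof}
Run the analysis on $\Net_\CS$ and a flow starting at $C$. If $\CS$ has a run, it returns $\infty$. If it returned $\infty$ on only finitely many of the other networks $\Net_\CS$, we could correct it on those and decide whether $\CS$ has a run.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:concl}

Stability of FIFO networks cannot be decided in the basic model of network calculus. Table~\ref{tab:summary} places this result among the known ones. The sufficient conditions in the literature can be improved, but they cannot be completed to an effective characterization.

\begin{table}[t]
\caption{FIFO networks with all loads below $1$; $h$ is the length of the longest path. New results are in bold.}\label{tab:summary}
\centering\medskip
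\begin{tabular}{lccc}
\toprule
 & Feed-forward & Loads below $1/(h-1)$ & General\\
\midrule
Stability & always \cite{Cruz91} & always \cite{CLB00} & \textbf{undecidable}\\
Delays & computable \cite{BS15} & explicit bound \cite{CLB00} & \textbf{finiteness undecidable}\\
\bottomrule
\end{tabular}
\end{table}

Our proof leaves the following questions open.
\begin{itemize}
\item Is stability undecidable for strict service curves, or when every server has a finite maximal speed? Our schedules forward bursts instantaneously and let a server pause afterwards, so they do not apply to these variants (see Remark~\ref{rem:model}).
\item Is stability undecidable for arbitrarily small loads, or for a fixed number of servers?
\item Can one approximate, to any precision, the largest factor by which the flow rates can be multiplied without losing stability? The reduction rests on a loop whose gain bound is exactly $1$, so it does not exclude this.
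\end{itemize}

\noindent{\bf Towards boundable networks.}
The networks $\Net_\CS$ are boundable in a sense close to that of \cite{BFS22}. If they are unstable at all, then this is witnessed by a schedule in which every server has a bounded number of linear pieces per round. We do not know whether every unstable network has such a witness after an arbitrarily small increase of its flow rates. If it has, and if the witness can be taken periodic, then a search over bounded patterns would certify instability, complementing the existing methods that certify stability.

\end{document}
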